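\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\IOMR}{\textsc{IO-Metric-Repair}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tp}{top}

\title{A Short Proof that Metric Repair is Tractable\\ for Bounded Treewidth and Bounded Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges of a weighted graph must be lengthened before every edge is a shortest path between its endpoints? Etgar, Gilbert, and Tucker-Foltz showed that this \emph{increase-only metric repair} problem can be solved in time $W^{O(r^2)}\cdot(|V|+|E|)$ when the graph has treewidth at most $r$ and the weights are integers in $[W]$. Their algorithm maintains a distance matrix and a demand matrix at every bag of a tree decomposition.

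We give a short, self-contained proof of their theorem. It suffices to choose one metric on each bag so that neighboring bags agree, and a single recurrence finds the cheapest choice. The same recurrence lowers the running time on series-parallel graphs from $O(W^4\cdot|E|)$ to $O(W^2\cdot|E|)$.
\end{abstract}

\section{Introduction}

Many algorithms for distance data rely on the triangle inequality, and measured distances often fail to satisfy it. The \emph{metric repair} problem, due to Gilbert and Jain~\cite{GJ17} and to Fan, Raichel, and Van Buskirk~\cite{FRV18}, asks how few measurements need to be corrected. In the graph version~\cite{GS18,FGR20}, the measurements are edge weights. The goal is to leave no \emph{broken} cycle, meaning a cycle in which one edge outweighs the sum of the rest. In the increase-only variant, \IOMR{}, no weight may go down.

The problem is NP-hard in general~\cite{FGR20}. The main algorithmic theorem of Etgar, Gilbert, and Tucker-Foltz~\cite{EGT26} says that it is fixed-parameter tractable in the treewidth and the largest weight. The obstacle to such an algorithm is that a broken cycle can run through many bags of a tree decomposition, and most of their proof is spent tracking these cycles.

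\begin{quote}
\emph{Can a repair be certified by looking at one bag at a time?}
\end{quote}

It can, provided that we also record the distances between nonadjacent vertices of a bag.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
\textbf{Graph class} & \textbf{Time in \cite{EGT26}} & \textbf{Time here} & \textbf{Reference}\\
\hline
Treewidth $\le r$ & $W^{O(r^2)}\cdot N$ & $O\big(r^3\,W^{r(r+1)/2}\cdot N\big)$ & Section~\ref{sec:tw}\\
Series-parallel & $O(W^4\cdot|E|)$ & $O(W^2\cdot|E|)$ & Section~\ref{sec:sp}\\
\hline
\end{tabular}
\caption{Running times for \IOMR{} with weights in $[W]$. Here $N$ is the number of nodes of the given tree decomposition.}
\label{tab:results}
\end{table}

\subsection{Our results}

We reprove Theorem~1.1 of~\cite{EGT26} at full strength, with the explicit bound in Table~\ref{tab:results}.

\begin{theorem}[\cite{EGT26}; proved in Section~\ref{sec:tw}]\label{thm:main}
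Given a graph $G=(V,E)$, weights $w:E\to[W]$, and a nice tree decomposition of width $r$, an optimal increase-only repair can be found in time $W^{O(r^2)}\cdot(|V|+|E|)$. Consequently, \IOMR{} is fixed-parameter tractable in $(r,W)$.
\end{theorem}

The repair we find has values in $[W]$ and is optimal among all real-valued repairs. The decomposition need not be nice. At width two the recurrence can be evaluated faster.

\begin{theorem}[Section~\ref{sec:sp}]\label{thm:sp}
On series-parallel graphs with weights in $[W]$, an optimal increase-only repair can be found in time $O(W^2\cdot|E|)$.
\end{theorem}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{EGT26}. That paper also proves hardness results, which we do not revisit. Other parameterized algorithms for metric repair use the number of modified edges as the parameter~\cite{GS18,FGR20,BLL26}.

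The closest precedent for our algorithm is that of Dvo\v{r}\'ak and Knop~\cite{DK18} for length-bounded cuts. They index tables by vectors that satisfy the triangle inequality on a bag, add tables at join nodes, and minimize at forget nodes. Our recurrence has the same form. Their vectors are lower bounds on distances after edges are deleted, whereas ours contain the repaired weights themselves. Kolman~\cite{Kol17} treats length-bounded cuts as a constraint satisfaction problem on a tree decomposition. The general method for such problems is classical nonserial dynamic programming~\cite{BB72}.

The structural ingredients also have precedents. Gilbert and Sonthalia~\cite[Section~3]{GS18} showed that a chordal graph with a broken cycle has a broken triangle. Lemma~\ref{lem:local} is this fact in the language of tree decompositions, and we include its short proof. Chordless cycles play a similar role for the cut polytope~\cite{BM86}. Bryant and Velev~\cite{BV02} add variables to make a graph chordal, so that transitivity need only be enforced on triangles. Obtaining repaired weights from shortest paths is standard~\cite{GS18,FGR20}. Our contribution is to observe that these ideas together give Theorem~\ref{thm:main} directly.

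\subsection{Technical overview}

\paragraph{The earlier proof.}
A state in~\cite{EGT26} describes the subgraph processed so far. It holds the current distances between bag vertices, together with demands on paths that have not yet been seen. Both change as edges arrive. The proof therefore defines a projection of demands, shows that it is compatible with truncation and with unions, verifies the distance and demand updates, and justifies a metricity test at each node that can close a cycle.

\paragraph{Guessing the final distances.}
Our state is a guess for the distances between bag vertices in the \emph{whole repaired graph}, capped at $W$. These numbers never change, so there is nothing to update or project. We require only that each guess satisfies the triangle inequality and that neighboring guesses agree. We never check that the guesses are the true distances, because these two conditions already exclude every broken cycle.

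\subsection{Organization}

Section~\ref{sec:notation} fixes definitions. Section~\ref{sec:tw} contains the entire proof of Theorem~\ref{thm:main}, and Section~\ref{sec:sp} gives the speedup for series-parallel graphs.

\section{Notation and Problem Statement}\label{sec:notation}

Graphs are finite, simple, and undirected, and $[W]=\{1,\dots,W\}$. For a weighting $\rho:E\to\mathbb R_{>0}$, we write $\rho(P)$ for the total weight of an edge set $P$. We write $\dist_\rho$ for shortest-path distance, which is $\infty$ between different components.

A cycle $C$ is \emph{broken} if $\rho(e)>\rho(C\setminus e)$ for some edge $e$ of $C$. That edge is \emph{heavy} in $C$, and the others are \emph{light}. The weighting is \emph{metric} if no cycle is broken, or equivalently if $\rho(uv)=\dist_\rho(u,v)$ for all $uv\in E$.

\begin{problem}[\IOMR]
Given $G=(V,E)$ and $w:E\to[W]$, call a metric weighting $\rho\ge w$ a \emph{repair}. Find a repair that differs from $w$ on as few edges as possible.
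\end{problem}

For any positive function $\rho$ defined at least on $E$, put
\[
\cost(\rho)=\sum_{e\in E}c_e(\rho(e)),
\qquad\text{where}\qquad
c_e(x)=\begin{cases}\infty,&x<w(e),\\ 0,&x=w(e),\\ 1,&x>w(e).\end{cases}
\]
The task is to minimize $\cost$ over metric weightings. The minimum is finite, since the constant weighting $W$ is a repair. Running times count arithmetic operations and array accesses.

The problem is also phrased in~\cite{EGT26} as finding a smallest set $S$ that contains a light edge of every broken cycle of $w$. The two forms are equivalent~\cite{FGR20}. Indeed, a repair must raise a light edge of every broken cycle. Conversely, given such an $S$, assign each edge $uv$ the $w$-distance from $u$ to $v$ in $G\setminus S$, capped at $W$. This weighting is metric, is at least $w$ by the choice of $S$, and equals $w$ outside $S$.

\section{FPT on Graphs of Bounded Treewidth}\label{sec:tw}

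\subsection{Set up}

A \emph{tree decomposition} of $G$ is a rooted tree $T$ with a \emph{bag} $B_t\subseteq V$ at each node $t$, subject to two conditions. Every edge has both endpoints in some bag, and for every vertex $v$ the nodes whose bags contain $v$ form a nonempty subtree $T_v$. Its \emph{width} is the largest bag size minus one.

Fix a decomposition with $N$ nodes and width at most $r$, where $r\ge1$. Nice tree decompositions are a special case. We use only the usual convention on their size, $N=O(r(|V|+|E|))$.

Let $\tp(v)$ be the node of $T_v$ closest to the root.

\begin{observation}\label{obs:top}
If $u$ and $v$ share a bag and $\tp(v)$ is at least as deep as $\tp(u)$, then $u\in B_{\tp(v)}$.
\end{observation}

\begin{proof}
Suppose $u,v\in B_t$. Both top nodes lie on the path from $t$ to the root. Hence $\tp(v)$ lies on the path from $t$ to $\tp(u)$, which is contained in $T_u$.
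\end{proof}

Assign each edge $uv\in E$ to the deeper of $\tp(u)$ and $\tp(v)$, and let $E_t$ be the set of edges assigned to $t$. The sets $E_t$ partition $E$, and every edge of $E_t$ has both endpoints in $B_t$.

\subsection{Bag metrics}

A \emph{state} at $t$ is a function $D$ from the unordered pairs of distinct vertices of $B_t$ to $[W]$ such that
\[
D(xz)\le D(xy)+D(yz)\qquad\text{for all distinct }x,y,z\in B_t.
\]
A bag with at most one vertex has just the empty state.

Let $H\supseteq G$ be the graph on $V$ in which two vertices are adjacent when they share a bag. Call $d:E(H)\to[W]$ \emph{locally metric} if its restriction to every bag is a state. The edges of $H$ outside $G$ do not contribute to $\cost(d)$.

\begin{lemma}[Completeness]\label{lem:complete}
For every metric weighting $\rho$ of $G$, there is a locally metric $d$ with $\cost(d)\le\cost(\rho)$.
\end{lemma}

\begin{proof}
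Define $\tau:(0,\infty]\to[W]$ by $\tau(x)=\min\{W,\lceil x\rceil\}$, and let $d(uv)=\tau(\dist_\rho(u,v))$. The map $\tau$ is nondecreasing and satisfies $\tau(x+y)\le\tau(x)+\tau(y)$, so $d$ inherits the triangle inequality from $\dist_\rho$. Since $\rho$ is metric, $d(e)=\tau(\rho(e))$ for each $e\in E$. As $\tau$ is nondecreasing and fixes $w(e)$, this gives $c_e(d(e))\le c_e(\rho(e))$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:local}
Every locally metric $d$ is metric on $H$, and hence on $G$.
\end{lemma}

\begin{proof}
Suppose not, and let $C$ be a broken cycle of $H$ with the fewest edges. Choose a vertex $v$ of $C$ with $\tp(v)$ deepest, and let $x,y$ be its neighbors on $C$. By Observation~\ref{obs:top}, the vertices $x,v,y$ lie in one bag, so they form an unbroken triangle of $H$. Thus $C$ is not this triangle, and replacing $xv,vy$ by $xy$ gives a shorter cycle $C'$.

If the heavy edge of $C$ is neither $xv$ nor $vy$, it remains heavy in $C'$, because $d(xy)\le d(xv)+d(vy)$. Otherwise we may assume it is $xv$, and then
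\[
d(xy)\ \ge\ d(xv)-d(vy)\ >\ d(C'\setminus xy).
\]
In both cases $C'$ is broken, contradicting the choice of $C$.
\end{proof}

\subsection{Transition rule}

For states $D,D'$ at adjacent nodes, write $D\sim D'$ if they agree on every pair contained in both bags. Working from the leaves upward, compute for every node $t$ and every state $D$ at $t$
\begin{equation}\tag{$\star$}\label{eq:dp}
A_t(D)=\sum_{e\in E_t}c_e(D(e))\ +\sum_{s\text{ child of }t}\ \min_{D'\sim D}A_s(D').
\end{equation}
Here $D'$ ranges over the states at $s$. An empty sum is $0$ and an empty minimum is $\infty$.

\subsection{Correctness}

A \emph{labeling} of the subtree rooted at $t$ chooses a state $D_s$ at each of its nodes $s$, so that states at adjacent nodes agree. Its \emph{cost} is $\sum_s\sum_{e\in E_s}c_e(D_s(e))$.

\begin{lemma}[DP invariant]\label{lem:dp}
$A_t(D)$ is the least cost of a labeling of the subtree rooted at $t$ with $D_t=D$.
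\end{lemma}

\begin{proof}
Such a labeling consists of $D$ and, for each child $s$, a labeling of the subtree rooted at $s$ with $D_s\sim D$. The choices for different children are independent, and their costs add. The claim follows from~\eqref{eq:dp} by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A locally metric function restricts to a labeling of $T$. Conversely, a labeling of $T$ gives each $uv\in E(H)$ a single value, because the nodes whose bags contain $u$ and $v$ form the connected subtree $T_u\cap T_v$. So labelings of $T$ correspond exactly to locally metric functions, and the costs match because the sets $E_t$ partition $E$.

Choose a state minimizing the root table, and follow minimizers in~\eqref{eq:dp} down the tree. By Lemma~\ref{lem:dp}, this yields a locally metric $d$ of least cost. Its restriction to $E$ is metric by Lemma~\ref{lem:local}, and no metric weighting is cheaper by Lemma~\ref{lem:complete}. It is therefore an optimal repair.

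For the running time, let $K=W^{r(r+1)/2}$. Finding the sets $E_t$ takes $O(rN+|E|)=O(r^2N)$ time. At each node, we list the states by testing at most $K$ functions, in $O(r^3K)$ time. For each child $s$ of $t$, one pass through $A_s$ builds an array $M_s$. It stores the least value of $A_s$, and a minimizer, for each restriction to $B_s\cap B_t$. Every minimum in~\eqref{eq:dp} is then a lookup. Building and using $M_s$ takes $O(r^2K)$ time, so the total is
\[
O\big(r^3\,W^{r(r+1)/2}\cdot N\big).
\]
For $W\ge2$ this is $W^{O(r^2)}\cdot(|V|+|E|)$. For $W=1$ the input is already metric, and we return $w$.

If no decomposition is supplied, we use Bodlaender's theorem~\cite{Bod96}: for a graph of treewidth at most $r$, a tree decomposition of width at most $r$ can be found in time $f(r)\cdot|V|$, where $f$ is computable. Fixed-parameter tractability follows.
\end{proof}

\paragraph{Adapting the algorithm to the general case.}
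To allow decreases as well, set $c_e(x)=1$ for $x<w(e)$. The proofs, including the one in the next section, are unchanged.

\section{Series-Parallel Graphs}\label{sec:sp}

Series-parallel graphs are connected and have treewidth at most two, so the bound above is already $O(W^3\cdot|E|)$. We save another factor of $W$ by computing $M_t$ without writing out $A_t$.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Find a decomposition of width at most two in linear time~\cite{Bod96}, and merge adjacent nodes that have equal bags. There are $O(|E|)$ nodes, and adjacent bags now share at most one pair of vertices. Thus each term of~\eqref{eq:dp} depends on at most one value of $D$. A node with at most two vertices has at most $W$ states, and we treat it as before.

At a node $t$ with three vertices, the states are the triples $(i,j,k)\in[W]^3$ with $|i-k|\le j\le i+k$. Order the coordinates so that $k$ is the value on the pair shared with the parent, if there is such a pair. Grouping the terms of~\eqref{eq:dp} gives
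\[
A_t(i,j,k)=\alpha(i)+\beta(j)+\gamma(k),
\]
where the three arrays take $O(W)$ time per term to build. For each $k$, the least value of $A_t$ is
\[
\gamma(k)+\min_{i\in[W]}\Big(\alpha(i)+\min\big\{\beta(j): j\in[W],\ |i-k|\le j\le i+k\big\}\Big).
\]
Tabulate the minimum of $\beta$ on every interval of $[W]$. Extending intervals one element at a time, this takes $O(W^2)$ time. The last display can then be evaluated for all $k$, with minimizers, in $O(W^2)$ time. This gives $M_t$. If $t$ is the root or shares no pair with its parent, we also minimize over $k$. There are $O(|E|)$ nodes and terms in all, which proves the bound.
\end{proof}

\section{Conclusion and Open Problems}

Once every pair of vertices in a bag is given a length, metricity can be checked within the bags, and Theorem~\ref{thm:main} reduces to labeling a tree. The quadratic exponent comes from the number of pairs in a bag, and we do not know whether it can be made $o(r^2)$. Our series-parallel algorithm is still pseudo-polynomial, so it leaves open the question of~\cite{EGT26} whether that case can be solved in polynomial time for weights written in binary.

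\end{document}
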